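\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\cG}{\mathcal{G}}

\title{A short proof of a relaxation of the Bordeaux Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(2,0,0)$-colorable if its vertices can be split into two independent sets and a set inducing a subgraph of maximum degree at most $2$. By a theorem of Liu, Li and Yu, planar graphs with no $5$-cycle and no two intersecting triangles have this property. We give a short, self-contained proof, which also shows that monochromatic odd cycles can be avoided. Along the way we correct the precoloring extension statement on which the original proof rests.
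\end{abstract}

\maketitle

\section{Introduction}

By Gr\"otzsch's theorem \cite{G59}, a planar graph that needs four colors contains a triangle. Several conjectures propose that triangles do no harm when some other short cycles are absent. The best known is that of Steinberg (see \cite{S93}), which excludes cycles of lengths $4$ and $5$. The Bordeaux Conjecture permits $4$-cycles. It concerns the family $\cG$ of planar graphs that have no $5$-cycle and whose triangles are pairwise vertex-disjoint.

\begin{con}[Borodin and Raspaud, \cite{BR03}]\label{con}
All graphs in $\cG$ are $3$-colorable.
\end{con}

Borodin and Glebov \cite{BG11} settled the case in which any two triangles are at distance at least $2$. On the other hand, Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS17} disproved both Steinberg's conjecture and the strong form of Conjecture~\ref{con}, in which triangles need only be edge-disjoint.

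More is known when some monochromatic edges are allowed. In a \emph{$(c_1,c_2,c_3)$-coloring}, each vertex has a color $i\in\{1,2,3\}$ and at most $c_i$ neighbors of that color. For planar graphs with no $5$-cycle and with edge-disjoint triangles, Xu \cite{X08} obtained a $(1,1,1)$-coloring. Huang, Li and Yu \cite{HLY18} improved this to a $(1,1,0)$-coloring, extending a result for $\cG$ in \cite{LLY110}. Chen, Wang, Liu and Xu \cite{CWLX16} obtained a $(2,0,0)$-coloring under Steinberg's hypothesis. Our subject is the following theorem.

\begin{thm}[Liu, Li and Yu, \cite{LLY15}]\label{main-1}
All graphs in $\cG$ are $(2,0,0)$-colorable.
\end{thm}

As in \cite{LLY15}, the induction is carried by a statement about precolored cycles. Given a cycle $C$ of $G$, call an edge a \emph{spoke} if exactly one of its ends is on $C$. A mapping $V(G)\to\{1,2,3\}$ is \emph{good} if no spoke is monochromatic and its restriction to $G-V(C)$ is a $(2,0,0)$-coloring with no monochromatic odd cycle. Nothing is required of the edges with both ends on $C$.

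\begin{thm}\label{main}
Let $C$ be a cycle of length $3$, $4$ or $7$ in a graph $G\in\cG$. Let $\varphi:V(C)\to\{1,2,3\}$ be any mapping, assumed nonconstant if $|C|=7$. Then $\varphi$ has a good extension to $G$.
\end{thm}

To deduce Theorem~\ref{main-1}, add a $4$-cycle to the graph as a new component, and take it as $C$.

If $\varphi$ is a $(2,0,0)$-coloring of $G[V(C)]$, then a good extension is a $(2,0,0)$-coloring of $G$ with no monochromatic spoke. The superextendability theorem \cite[Theorem~1.4]{LLY15} asserts that such a coloring of $G$ exists whenever $|C|\in\{3,7\}$. Theorem~\ref{main} gives this for every precoloring except a $7$-cycle colored entirely with $1$, and in that case the assertion is false. Indeed, the prism $C_7\,\square\,K_2$ has no $3$- or $5$-cycle, and if one of its two $7$-faces is colored with $1$, then the other would have to be properly colored with $2$ and $3$.\footnote{In the final count of \cite{LLY15}, a $3$-vertex of the outer cycle is taken to give at most $3/2$, but it gives $2$ when it lies on two $4$-faces. Our references to \cite{LLY15} are to its arXiv version.} We forbid monochromatic odd cycles so that this precoloring never arises in the induction.

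Much of our framework is borrowed. Precoloring a triangle or $7$-cycle with no monochromatic spoke, and the resulting Lemmas~\ref{sep} and~\ref{paths}, come from Xu \cite{X08} by way of \cite{LLY15}. Identifying opposite vertices of a $4$-face is a classical step in proofs of Gr\"otzsch's theorem. From \cite{LLY15} we also take the vertex and face charges, the reductions that Lemma~\ref{fold} unifies (Lemmas~3.7(2) and~3.12(3) there), and the idea of a recursively defined family of triangles.

The proof in \cite{LLY15}, the only earlier one we know of, has twelve lemmas, ten discharging rules and twenty-two cases in the final count. Ours has five lemmas with two corollaries, and four rules. Three changes account for the saving. First, we enlarge the recursive family and treat all of it by one extremal argument (Lemma~\ref{soft}). Second, the larger family lets a vertex pay its $4$-faces first and pass whatever remains to its triangle, so faces need not be listed by their degree sequences. Third, the spokes pay for all faces that meet $C$, so we need only one fact about the graph near $C$ (Lemma~\ref{boundary}).

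Section~\ref{prelim} fixes the notation. Section~\ref{reduce} studies a minimal counterexample to Theorem~\ref{main}, and Section~\ref{discharging} shows by discharging that there is none.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and parallel edges created by identifying vertices are merged. The degree $d(f)$ of a face $f$ is the total length of its boundary walks. We write $k$-vertex and $k^+$-vertex for a vertex of degree exactly $k$ and at least $k$, and likewise for faces. A $(3,3,5)$-triangle is one whose vertices have degrees $3$, $3$ and $5$. A vertex, triangle or face is \emph{internal} if it does not meet the precolored cycle $C$. An \emph{outer neighbor} of a vertex $v$ is a vertex joined to $v$ by an edge that lies on no triangle. In a graph of $\cG$, a $3$-vertex $u$ on a triangle has exactly one outer neighbor, denoted by $u'$.

\begin{prop}\label{basic}
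The following hold in every graph of $\cG$.
\begin{enumerate}[(a)]
\item No edge lies on both a triangle and a $4$-cycle.
\item No path of length $1$ or $3$ joins two outer neighbors of a vertex $v$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If the third vertex of the triangle is off the $4$-cycle, we get a $5$-cycle. Otherwise the $4$-cycle has a chord, and we get two intersecting triangles.

(b) If such a path avoids $v$, it forms a triangle or a $5$-cycle with $v$. If it contains $v$, it has the form $avyc$, and $vyc$ is a triangle. Either triangle contains an edge from $v$ to an outer neighbor, which is impossible.
\end{proof}

A good coloring stays good when a new internal vertex receives a color missing from its neighbors. It also stays good when the new vertex receives color $1$, provided that it has just one neighbor $w$ of color $1$, and $w$ is internal and so far has at most one neighbor of color $1$. (No monochromatic cycle passes through the new vertex.) We use these two steps without further comment.

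\begin{prop}\label{few}
If $\varphi$ has a good extension to a graph, then it has one in which every internal vertex of color $1$ and degree at most $3$ has at most one neighbor of color $1$.
\end{prop}

\begin{proof}
Use color $1$ on as few vertices as possible. Then every internal vertex of color $1$ has a neighbor of color $2$ and a neighbor of color $3$.
\end{proof}

\section{Reducible configurations}\label{reduce}

Suppose that Theorem~\ref{main} fails. Take a counterexample $(G,C,\varphi)$ with $|V(G)|+|E(G)|$ as small as possible, and draw $G$ in the plane. Unless stated otherwise, good colorings are understood to extend $\varphi$.

Chords of $C$ impose no condition, so $C$ has none. If there were vertices on both sides of $C$, we could color the two sides separately. So we may assume that $C$ bounds the outer face. Clearly $G\ne C$. Every internal vertex has degree at least $3$, since otherwise it could be colored last. In particular $G$ has minimum degree at least $2$. Hence the boundary of a bounded face either is a cycle, or contains two edge-disjoint cycles, one of which has a vertex inside. It follows that $3$- and $4$-faces are bounded by cycles, and that there is no $5$-face.

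\begin{lem}\label{sep}
No cycle $D\ne C$ of length $3$, $4$ or $7$ has a vertex inside.
\end{lem}

\begin{proof}
Otherwise delete the vertices inside $D$, and take a good coloring of the rest. Since $C$ has no chord, $D$ either contains a spoke or avoids $C$. So $D$ is not monochromatic if $|D|=7$. The graph formed by $D$ and its inside misses an edge of $C$, so by minimality the coloring of $D$ has an extension to it that is good with respect to $D$. No edge from $D$ to a vertex inside $D$ is monochromatic, and thus the two colorings combine to a good coloring of $G$.
\end{proof}

Consequently every triangle other than $C$ bounds a face. Also, two internal vertices have at most two common neighbors, since a plane $K_{2,3}$ has a vertex inside a $4$-cycle.

\begin{lem}\label{paths}
If $vabc$ is a $4$-face and $c$ is internal, then no path of length $1$, $3$ or $5$ joins $a$ and $c$.
\end{lem}

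\begin{proof}
By Proposition~\ref{basic}, such a path $P$ has length $5$. If $P$ contains $v$, then one of the two parts into which $v$ cuts it has length $2$ or $4$. With $va$ or $vc$, this part forms a triangle or a $5$-cycle, contrary to Proposition~\ref{basic}(a) or to $G\in\cG$. So $P$ avoids $v$, and similarly $b$. Now one of the $7$-cycles $P\cup avc$ and $P\cup abc$ has $b$ or $v$ inside. This cycle contains $c$, so it is not $C$, contrary to Lemma~\ref{sep}.
\end{proof}

An internal $4$-face $vabc$ is \emph{foldable at $v$} if $d(b)\le4$ and at most one of $a,c$ lies on a triangle.

\begin{lem}\label{fold}
If $k\ge1$ faces are foldable at $v$ and no two of them share an edge at $v$, then $d(v)\ge k+4$.
\end{lem}

\begin{proof}
Let the faces be $va_ib_ic_i$ for $1\le i\le k$, and suppose that $d(v)\le k+3$. Form a plane graph $H$ by identifying $a_i$ and $c_i$ into a vertex $z_i$, for every $i$. By Lemma~\ref{paths}, no loop arises.

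Let $Z$ be a $3$- or $5$-cycle of $H$. If $Z$ contains two or more of the $z_i$, they cut it into paths, one of which has length $1$ or $3$. This path comes from a path of $G$ between two outer neighbors of $v$, contrary to Proposition~\ref{basic}(b). So $Z$ contains at most one $z_i$, and by Lemma~\ref{paths} it comes from a cycle of $G$ of the same length. Since $a_i$ and $c_i$ are not both on triangles, we get $H\in\cG$.

By minimality, $H$ has a good coloring as in Proposition~\ref{few}. Transfer it to $G$, giving $a_i$ and $c_i$ the color of $z_i$. A monochromatic odd cycle of $G-V(C)$ would yield a monochromatic odd closed walk in $H-V(C)$, so there is none. It remains only to check that an internal vertex $x$ of color $1$ has at most two neighbors of color $1$. This is clear if the neighbors of $x$ stay distinct in $H$. Otherwise $x$ is a common neighbor of some $a_i$ and $c_i$, so it is $v$ or $b_i$, and has degree at most $3$ in $H$. Then $x$ has at most one neighbor of color $1$ in $H$, and hence at most two in $G$. So $G$ has a good coloring, a contradiction.
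\end{proof}

Call a vertex \emph{big} if it is a $5^+$-vertex or lies on a triangle.

\begin{cor}\label{big}
Every internal $4$-face has at least two big vertices. If a $5$-vertex $v$ lies on five internal $4$-faces, then at most two of these faces have only two big vertices.
\end{cor}

\begin{proof}
If two opposite vertices of an internal $4$-face are not both on triangles, then one of the other two is a $5^+$-vertex, by Lemma~\ref{fold} with $k=1$. So either two opposite vertices lie on triangles, or each opposite pair contains a $5^+$-vertex. This proves the first claim.

For the second, let $vabc$ be one of the five faces, with only two big vertices. By Proposition~\ref{basic}(a), $v$ is on no triangle, so one of $a,c$ is a $5^+$-vertex, say $a$. Then $b$ and $c$ are not big, and the face is foldable at $v$. Among three such faces, two would share no edge at $v$, and Lemma~\ref{fold} would give $d(v)\ge6$.
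\end{proof}

\begin{lem}\label{boundary}
If $|C|=7$, then some bounded $6^+$-face meets $C$.
\end{lem}

\begin{proof}
Suppose not. Then no triangle meets $C$, since it would share a spoke with a $6^+$-face. Choose an edge $va$ of $C$ with $\varphi(v)\ne\varphi(a)$. It lies on a $4$-face $vabc$. As $C$ has no chord, we may assume by symmetry that $c$ is internal.

Any two neighbors of $c$ on $C$ are at distance $2$ along $C$, because distance $1$ gives a triangle and distance $3$ gives a $5$-cycle. If there are two such neighbors, their edges to $c$ divide the inside of $C$ into regions bounded by a $4$-cycle and a $7$-cycle. By Lemma~\ref{sep}, $c$ is then the only internal vertex, so it has at least three neighbors on $C$. But no three vertices of a $7$-cycle are pairwise at distance $2$. Hence $v$ is the only neighbor of $c$ on $C$.

Identify $c$ with $a$. The resulting graph is in $\cG$ by Lemma~\ref{paths}, so it has a good coloring, in which no internal neighbor of $c$ has color $\varphi(a)$. Neither does $v$. Giving $c$ the color $\varphi(a)$ thus yields a good coloring of $G$, a contradiction.
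\end{proof}

We now declare some internal triangles to be \emph{soft}, one at a time, starting with none. At each stage, a \emph{soft vertex} is a $3$-vertex of a soft triangle, and a vertex is \emph{full} if all its outer neighbors are soft. We declare an internal triangle soft if it is a $(3,3,5)$-triangle or if all its $5^+$-vertices are full, and we continue as long as possible. A full vertex stays full, so at the end
\begin{equation}\label{def}
\begin{gathered}
\text{an internal triangle is soft if and only if}\\
\text{it is a $(3,3,5)$-triangle or all its $5^+$-vertices are full.}
\end{gathered}
\end{equation}
In particular, an internal triangle with no $5^+$-vertex is soft.

\begin{lem}\label{soft}
Let $X$ be a set of soft vertices. Then $G-X$ has no good coloring in which, for every $x\in X$, the vertex $x'$ is colored and has color $2$ or $3$.
\end{lem}

\begin{proof}
Otherwise choose $X$ and the coloring so that the number $m$ of $4^+$-vertices of color $1$ is minimum and, subject to this, $|X|$ is minimum. As $G$ has no good coloring, there is a vertex $u\in X$. Let $uvw$ be its triangle, and say $u'$ has color $2$. By the minimality of $|X|$, the coloring does not extend to $u$. Since $u$ cannot take color $3$, we may assume that $v$ has color $3$. Since $u$ cannot take color $1$, the vertex $w$ has color $1$ and has two outer neighbors of color $1$. By the minimality of $m$, we cannot recolor $w$ with $2$, so a third outer neighbor of $w$ has color $2$. Thus $d(w)\ge5$, and \eqref{def} leaves two cases.

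Suppose that $w$ is full. Add all its outer neighbors to $X$, erasing their colors, and recolor $w$ with $2$. Each added vertex $y$ has $w$ as its only outer neighbor. So $y'$ has color $2$, and $y$ is not $x'$ for any $x\in X$.

Suppose instead that $d(w)=5$ and $d(v)=3$. Recolor $w$ with $3$. Recolor $v$ with $1$ if $v'$ has color $2$, and with $2$ otherwise. Now neither $v$ nor $w$ shares its color with a neighbor. If $v=x'$ for some $x\in X$, then $v'=x$ is uncolored, so $v$ has received color $2$.

In both cases the new set and coloring have the stated property and $m$ has decreased, a contradiction.
\end{proof}

\begin{cor}\label{full}
If $u$ is a soft vertex and $u'$ is internal, then $d(u')\ge5$. Every full internal vertex is a $5^+$-vertex on a triangle.
\end{cor}

\begin{proof}
Take a good coloring of $G-u$ as in Proposition~\ref{few}. It does not extend to $u$, so the three neighbors of $u$ have different colors. By Lemma~\ref{soft} with $X=\{u\}$, the one of color $1$ is $u'$. If $d(u')\le4$, then $u'$ has degree at most $3$ in $G-u$, and so has at most one neighbor of color $1$. Then $u$ can take color $1$, a contradiction.

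Let $v$ be full and internal. It has an outer neighbor, so $d(v)\ge5$ by the first claim. If $v$ is on no triangle, take a good coloring of $G-v$, erase the colors on $N(v)$, and color $v$ with $2$. This contradicts Lemma~\ref{soft} with $X=N(v)$.
\end{proof}

\section{Discharging Procedure}\label{discharging}

Give charge $2d(v)-6$ to each internal vertex $v$, charge $d(f)-6$ to each bounded face $f$, and charge $2$ to each spoke. Whether or not $G$ is connected, Euler's formula gives
\[
\sum_{v}(2d(v)-6)+\sum_{f}(d(f)-6)\le-12,
\]
where the sums run over all vertices and faces. If there are $s$ spokes, then the vertices of $C$ contribute $2s-2|C|$ to the left side, and the outer face contributes $|C|-6$. Therefore
\begin{equation}\label{total}
\text{the total charge is at most } |C|-6.
\end{equation}

We apply four rules, in this order.
\begin{enumerate}[(R1)]
\item Each internal $4$-face takes a total of $2$ from its big vertices, in equal shares.
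\item Each soft vertex $u$ takes $1$ from $u'$ if $u'$ is internal, and from the spoke $uu'$ otherwise.
\item Each internal $3$-face takes all the charge now held by its vertices.
\item Each $3$-face takes $\frac32$, and each $4$-face takes $1$, from every spoke on its boundary.
\end{enumerate}

We first show that all final charges are nonnegative. Note that if $u$ is a soft vertex, then $uu'$ lies on no $4$-face, because every cycle through $u$ uses an edge of its triangle.

\medskip
\noindent\emph{Vertices.} Let $v$ be an internal vertex of degree $d$. Suppose that it has $k$ outer neighbors, of which $p$ are soft, and that it lies on $q$ internal $4$-faces. By Corollary~\ref{big}, $v$ gives at most $p+q$ in (R1) and (R2). The edges at $v$ on these $q$ faces lead to outer neighbors that are not soft. There are at least $q$ such edges, and at least $q+1$ if $0<q<d$. Hence
\begin{equation}\label{count}
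p+q\le k,\quad\text{with equality only if $v$ is full or $q=d$.}
\end{equation}

Suppose that $v$ is on no triangle, so $k=d$. If $d\le4$, then $v$ is not big and $p=0$ by Corollary~\ref{full}, so $v$ gives nothing. If $d\ge6$, then it gives at most $d\le2d-6$. If $d=5$, then $v$ starts with $4$, and it is not full by Corollary~\ref{full}. By \eqref{count} it gives at most $4$ unless $q=5$, and in that case it gives at most $2\cdot1+3\cdot\frac23=4$ by Corollary~\ref{big}.

Suppose that $v$ is on a triangle, so $k=d-2$ and $q<d$. By \eqref{count} and Corollary~\ref{full}, after (R1) and (R2) it holds
\begin{equation}\label{left}
\text{at least $d-3$ if it is not full,\quad and at least $d-4\ge1$ if it is full.}
\end{equation}
So no vertex ends with a negative charge.

\medskip
\noindent\emph{Faces.} The charge of a $6^+$-face does not change, and an internal $4$-face ends with $0$. A bounded $3$- or $4$-face that meets $C$ contains at least two spokes, so it gets enough from (R4).

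Let $T$ be an internal $3$-face; it needs to receive $3$. By \eqref{left}, each $4^+$-vertex of $T$ passes at least $1$ to it. If $T$ is soft, then so does each $3$-vertex, which receives $1$ by (R2) and gives nothing before (R3). If $T$ is not soft, then by \eqref{def} it is not a $(3,3,5)$-triangle and has a $5^+$-vertex $w$ that is not full. By \eqref{left}, $w$ passes at least $d(w)-3$. This suffices if $d(w)\ge6$. If $d(w)=5$, then $T$ has another $4^+$-vertex, which supplies the remaining $1$.

\medskip
\noindent\emph{Spokes.} A spoke on a triangle gives only to that triangle, and keeps $\frac12$. Any other spoke either gives $1$ by (R2) and nothing else, or gives $1$ to each $4$-face containing it. So it keeps at least $0$, and at least $1$ if it lies on a $6^+$-face.

\medskip
All final charges are thus nonnegative. By \eqref{total}, $|C|=7$ and their sum is at most $1$. Let $f$ be the face given by Lemma~\ref{boundary}. Its final charge is $d(f)-6$, so $d(f)\le7$. Its boundary is a cycle, for otherwise it would contain a cycle of length at most $4$ with a vertex inside, contrary to Lemma~\ref{sep}. This cycle meets $C$ and is not $C$, so it contains two spokes $e_1$ and $e_2$. They do not lie on the same triangle, since their common end would then have degree $2$. For each $i$, either $e_i$ is on no triangle and keeps at least $1$, or it is on a triangle whose two spokes together keep $1$. So the final charges sum to at least $2$. This contradiction proves Theorem~\ref{main}.\qed

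\begin{thebibliography}{99}

\bibitem{BG11} O.~V. Borodin and A.~N. Glebov, Planar graphs with neither 5-cycles nor close 3-cycles are 3-colorable, \emph{J. Graph Theory} 66 (2011), 1--31.

\bibitem{BR03} O.~V. Borodin and A. Raspaud, A sufficient condition for planar graphs to be 3-colorable, \emph{J. Combin. Theory Ser. B} 88 (2003), 17--27.

\bibitem{CWLX16} M. Chen, Y. Wang, P. Liu and J. Xu, Planar graphs without cycles of length 4 or 5 are $(2,0,0)$-colorable, \emph{Discrete Math.} 339 (2016), 886--905.

\bibitem{CHKLS17} V. Cohen-Addad, M. Hebdige, D. Kr\'al', Z. Li and E. Salgado, Steinberg's Conjecture is false, \emph{J. Combin. Theory Ser. B} 122 (2017), 452--456; arXiv:1604.05108.

\bibitem{G59} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959), 109--120.

\bibitem{HLY18} Z. Huang, X. Li and G. Yu, A relaxation of the strong Bordeaux Conjecture, arXiv:1508.07890.

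\bibitem{LLY15} R. Liu, X. Li and G. Yu, A relaxation of the Bordeaux Conjecture, \emph{European J. Combin.} 49 (2015), 240--249; arXiv:1407.5138.

\bibitem{LLY110} R. Liu, X. Li and G. Yu, Planar graphs without 5-cycles and intersecting triangles are $(1,1,0)$-colorable, arXiv:1409.4054.

\bibitem{S93} R. Steinberg, The state of the three color problem, \emph{Ann. Discrete Math.} 55 (1993), 211--248.

\bibitem{X08} B. Xu, On $(3,1)^*$-coloring of plane graphs, \emph{SIAM J. Discrete Math.} 23 (2008), 205--220.

\end{thebibliography}

\end{document}
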